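\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{A Near-Quadratic Bar\'at--Thomassen Theorem\\ with Connectivity Linear in the Number of Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with $m$ edges and $\ell$ leaves. We prove that, for an absolute constant $C$, every $C\ell$-edge-connected graph with minimum degree at least $Cm^2\log^3m$ and size divisible by $m$ can be edge-decomposed into copies of $T$. This lowers the bound in the Bar\'at--Thomassen theorem from exponential to nearly quadratic. It also proves a conjecture of Klimo\v{s}ov\'a and Thomass\'e, with a dependence on $\ell$ that is optimal up to the constant.
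\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, whereas multigraphs may have loops and parallel edges. Logarithms are natural, and the constants hidden in $O(\cdot)$ are absolute. Throughout, $T$ is a tree with $m\ge2$ edges and $\ell$ leaves. A \emph{$T$-decomposition} of a graph is a partition of its edge set into copies of $T$.

Bar\'at and Thomassen~\cite{BT} conjectured that divisibility of the size by $m$ is the only obstacle to a $T$-decomposition once the edge-connectivity is large enough. The case of stars follows from Thomassen's theorem on orientations modulo $k$~\cite{Tho12}. Merker~\cite{Mer} obtained decompositions into homomorphic copies of any tree, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e then proved the conjecture.

\begin{theorem}[\cite{BHLMT}]
For every tree $T$ there is a least integer $k_T$ such that every $k_T$-edge-connected graph with size divisible by $m$ has a $T$-decomposition.
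\end{theorem}

Their proof gives a bound on $k_T$ that is at least factorial in $m$. The best general result we know of is due to Hasanvand~\cite{Has}, who showed that edge-connectivity $O(m)$ and minimum degree $2^{O(m)}$ suffice. In particular $k_T\le 2^{O(m)}$.

One may also ask how much connectivity is needed when the minimum degree is large. For paths, Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT} showed that edge-connectivity $24$ is enough, and Klimo\v{s}ov\'a and Thomass\'e~\cite{KTpaths} obtained the optimal value $3$. No function of the maximum degree of $T$ suffices in general~\cite{KTforests}, which led to the following conjecture.

\begin{conjecture}[Klimo\v{s}ov\'a and Thomass\'e~\cite{KTpaths}]\label{conj:leaves}
There is a function $f$ such that, for every tree $T$ with $m$ edges and $\ell$ leaves, every $f(\ell)$-edge-connected graph with minimum degree at least $f(m)$ and size divisible by $m$ has a $T$-decomposition.
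\end{conjecture}

Our main result weakens both hypotheses of Hasanvand's theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every tree $T$ with $m\ge2$ edges and $\ell$ leaves, every $C\ell$-edge-connected graph with minimum degree at least $Cm^2\log^3m$ and size divisible by $m$ has a $T$-decomposition.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj:leaves} is true, and $k_T=O(m^2\log^3m)$ for every tree $T$.
\end{corollary}

The connectivity in Theorem~\ref{thm:main} has the right order, even if $m$ is much larger than $\ell$. This follows from a counting argument of the kind used in~\cite{KTforests}.

\begin{proposition}
Let $T$ consist of $\ell$ paths of length $p$ joined at a common end, and let $\lambda<(\ell-1)/2$. There are $\lambda$-edge-connected graphs with arbitrarily large minimum degree and size divisible by $m$ that have no $T$-decomposition.
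\end{proposition}

\begin{proof}
Join two large, nearly complete graphs $G_1$ and $G_2$ by $\lambda$ edges, in such a way that $|E(G_1)|\equiv\lfloor m/2\rfloor\pmod m$ and the total size is divisible by $m$. A copy of $T$ using $r$ joining edges has at most $rp$ edges in $G_1$ if its centre is in $G_2$, and at least $m-rp$ otherwise. A decomposition would therefore put $|E(G_1)|$ within $\lambda p<\lfloor m/2\rfloor$ of a multiple of $m$.
\end{proof}

We do not know the right order of the minimum degree. Nearly complete graphs on $m$ vertices show that $k_T\ge m-1$, and the natural target $k_T=O(m)$ is not reached here. Our proof glues partial copies of linear size that have to be disjoint, and with degrees well below $m^2$ two typical such copies may intersect.

The main step of~\cite{BHLMT} turns a $T$-equitable colouring (defined in Section~\ref{sec:sketch}) into a $T$-decomposition when the minimum degree in each colour is at least $10^{50m}$. We also improve this statement.

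\begin{theorem}\label{thm:equitable}
There is an absolute constant $C$ such that every bipartite graph with a $T$-equitable colouring in which the minimum degree in each colour is at least $Cm^2\log m$ has a $T$-decomposition.
\end{theorem}

\section{Definitions and sketch of proof}\label{sec:sketch}

To handle small cuts, we shall delete a part of the graph and join the severed edges in pairs. The new edges have to remember where the severed ones led. The following definition is modelled on the ``wiggly edges'' of~\cite{KTpaths}. Every edge, including a loop, consists of two \emph{darts}, one at each end. We write $(t,j)$ for the dart of $j\in E(T)$ at $t$. A multigraph with one vertex is $k$-edge-connected for every $k$.

\begin{definition}
In a \textbf{labelled multigraph}, every vertex and every dart has a label, and every edge is either \textbf{real} or \textbf{virtual}. We require that
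\begin{itemize}
\item the labels of a vertex and of the darts at that vertex are pairwise distinct;
\item each dart of a real edge carries the label of the opposite end of the edge.
\end{itemize}
\end{definition}

A graph is regarded as a labelled multigraph in which all edges are real and every vertex is its own label.

Let $Q$ be a subtree of $T$. A \emph{$Q$-piece} in a labelled multigraph $H$ is an incidence-preserving map $\pi$ from the vertices, edges and darts of $Q$ to those of $H$ that is injective on edges and on darts. Let $t\in V(Q)$ and $j\in E(Q)$. We say that $\pi$ \emph{sees} the label $u$ at $j$ from $t$ if all edges strictly between $t$ and $j$ are mapped to real edges, and the dart of $j$ nearer to $t$ is mapped to a dart labelled $u$.

\begin{definition}
The \textbf{view} of $\pi$ from $t$ is the multiset consisting of the label of $\pi(t)$ and the labels seen from $t$ at the edges of $Q$. A piece is \textbf{proper} if none of its views has a repeated label. A \textbf{proper decomposition} of $H$ is a partition of $E(H)$ into proper $T$-pieces.
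\end{definition}

For a graph, a proper decomposition is just a $T$-decomposition. Two vertices of a piece joined by a real path have the same view. This gives the following rule.

\begin{quote}
\textbf{Gluing rule.} Suppose that $Q$ and $Q'$ meet only in $t$, and that $\pi$ and $\pi'$ are edge-disjoint proper $Q$- and $Q'$-pieces with $\pi(t)=\pi'(t)$. Then their union is proper if and only if they see no common label from $t$. In particular, when a proper piece is extended at $t$ by one unused edge, at most $m$ darts at $\pi(t)$ are forbidden.
\end{quote}

A \emph{detachment} of $H$ is obtained by replacing each vertex by one or more vertices with the same label, and distributing its darts among them. A proper decomposition of a detachment gives one of $H$.

\subsection*{Step 1: Finding a spread colouring}

We use Merker's equitable colourings~\cite{Mer}, phrased in terms of darts. A colouring assigns to each edge of $H$ an edge of $T$, together with a bijection between their darts. It is \emph{$T$-equitable} if, for all $v\in V(H)$ and $t\in V(T)$, the number of darts at $v$ of colour $(t,j)$ is the same for all edges $j$ at $t$. We denote this number by $n(v,t)$. A \emph{node} is a pair $x=(v,t)$ such that $t$ is not a leaf and $n(x)>0$. In the bipartite setting of Theorem~\ref{thm:equitable}, the bijections respect the bipartitions of the graph and of $T$.

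\begin{definition}
Let $L\ge 2$ be an integer and let $w=(w_j)_{j\in E(T)}$ satisfy $w_j\ge\log L$. A $T$-equitable colouring is \textbf{$(L,w)$-spread} if $L\le n(x)\le3L$ for every node $x$, and the following holds for every node $(v,t)$, every path of $T$ with edges $i=tt'$ and $j=t't''$, and every set $X$ of at most $m$ labels.

Let $S$ be the set of vertices joined to $v$ by a real edge whose dart at $v$ has colour $(t,i)$. Then at most $w_jL$ darts at vertices of $S$ have colour $(t',j)$ and a label in $X$.
\end{definition}

The last condition is automatic if $w_j\ge3m$. In Section~\ref{sec:colouring} we make $w_j$ logarithmic on average, by a rounding argument that keeps the degree equations exact.

\begin{lemma}\label{lem:spread}
There is a constant $C_1$ with the following property. If $L\ge1000m$, then every $C_1m$-edge-connected labelled multigraph with minimum degree at least $C_1mL$ and size divisible by $m$ has a detachment with an $(L,w)$-spread colouring, where $\sum_jw_j\le C_1m\log L$.
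\end{lemma}

\subsection*{Step 2: Assembling proper pieces}

The proof in~\cite{BHLMT} repairs non-isomorphic copies in $m$ rounds and loses a constant factor in each. We keep all pieces proper from the start and glue them in pairs, so that $O(\log m)$ rounds suffice. Gluing short objects at random while controlling their overlaps is an idea from~\cite{BHLT}. The next lemma is proved in Section~\ref{sec:assembling}.

\begin{lemma}\label{lem:assemble}
There is a constant $C_2$ with the following property. If a labelled multigraph has an $(L,w)$-spread colouring with
\[
L\ge C_2\,(W\log L+m\log^3L),\qquad\text{where } W=\textstyle\sum_jw_j,
\]
then it has a proper decomposition.
\end{lemma}

Applying both lemmas with $L=\lceil C'm\log^3m\rceil$, for a large constant $C'$, we obtain the following.

\begin{theorem}\label{thm:core}
There is an integer $C_3$ such that every $C_3m$-edge-connected labelled multigraph with minimum degree at least $C_3m^2\log^3m$ and size divisible by $m$ has a proper decomposition.
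\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equitable}]
Let $L=\lceil Cm^2\log m\rceil$. Detach each vertex $v$ into one vertex for each $t$ with $n(v,t)>0$, and detach further so that $L\le n(x)\le2L$ for all nodes. The colouring is then $(L,w)$-spread with $w_j=3m+\log L$, and Lemma~\ref{lem:assemble} applies if $C$ is large.
\end{proof}

\subsection*{Step 3: Reducing the connectivity}

Theorem~\ref{thm:core} implies Theorem~\ref{thm:main} when $\ell>m/12$. Otherwise $T$ has a path of length at least $m/(2\ell)$ whose inner vertices have degree two. We cut the graph into parts that are highly connected once virtual edges are counted. We then place some copies of $T$ across the parts, and slide them along this path until the number of edges left in every part is divisible by $m$. The details are in Section~\ref{sec:connectivity}.

\section{Finding a spread colouring}\label{sec:colouring}

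We use the following standard facts; see for instance~\cite{Sch}.
\begin{itemize}
\item A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees (Nash-Williams, Tutte).
\item A maximum cut contains at least half of the edges of every cut.
\item All degrees of a connected multigraph can be made even by deleting some edges of any given spanning tree.
\item Every multigraph has a \emph{balanced} orientation, in which in- and out-degrees differ by at most one.
\item For every $k$, a bipartite multigraph has a $k$-edge-colouring in which the degrees in any two colours differ by at most one at each vertex (de Werra).
\item In a $k$-edge-connected multigraph with $k\ge2$, a vertex of even degree can be \emph{split off}, that is, deleted with its edges joined in pairs, so that the result is $k$-edge-connected (Lov\'asz).
\item A flow polytope with integral capacities and demands has integral vertices.
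\end{itemize}

\begin{proposition}[Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}]\label{prop:mod}
Let $H$ be a $(3q-2)$-edge-connected multigraph and let $f:V(H)\to\mathbb Z_q$ satisfy $\sum_vf(v)\equiv|E(H)|\pmod q$. Then $H$ has an orientation with $d^+(v)\equiv f(v)\pmod q$ for all $v$.
\end{proposition}

\begin{proposition}\label{prop:trees}
\begin{enumerate}
\item[(1)] Suppose that a multigraph has $K$ edge-disjoint spanning trees, that its edges are partitioned into classes, and that $k\le K$. Then it has $k$ edge-disjoint spanning trees that together use at most $\lceil k|Z|/K\rceil$ edges of each class $Z$.
\item[(2)] A $40k$-edge-connected multigraph has $k$ edge-disjoint spanning trees whose union has degree at most $d(v)/20+21k$ at each vertex $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), put weight $k/K$ on every edge of the $K$ trees. This vector lies in the independence polytope of the $k$-fold union of the graphic matroid, and in that of the partition matroid with the stated capacities. By Edmonds' matroid intersection theorem, there is a common independent set of size $k(|V|-1)$. For (2), root $20k$ edge-disjoint spanning trees, classify their edges by the parent end, and apply (1). Each vertex is the child end of at most $20k$ of these edges.
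\end{proof}

Let $(T_A,T_B)$ be the bipartition of $T$, where $T_B$ contains at least half of the leaves. We divide $E(T)$ into \emph{groups} $0$, $1$ and $2$, according to whether the end in $T_B$ has degree one, at least three, or two. Let $m_0,m_1,m_2$ be their sizes. Since $d\le3(d-2)$ for $d\ge3$, we have $m_1\le3(\ell-2)\le6m_0$. Put $q_1=m_1$ and $q_2=2$. Empty groups are ignored in what follows.

This grouping is Hasanvand's~\cite{Has}, and the next lemma is a variant of his factorization results. Its use of splitting off together with Proposition~\ref{prop:mod} comes from~\cite{Tho13,Mer}.

\begin{lemma}\label{lem:groups}
Let $H$ satisfy the hypotheses of Lemma~\ref{lem:spread} with $C_1$ large, and let $|V(H)|\ge2$. Then $H$ has an orientation and an edge partition $E_0,E_1,E_2$ such that, for every vertex $v$,
\begin{enumerate}
\item[(1)] the out-degree of $v$ in $E_i$ is $m_in(v)$ for $i=0,1,2$, where $n(v)\ge L$ is an integer;
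\item[(2)] the in-degree of $v$ in $E_i$ is divisible by $q_i$ and at least $m_iL$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U,U')$ be a maximum cut. By Proposition~\ref{prop:trees}(2), it contains edge-disjoint subgraphs $R_0,R_U,R_{U'}$, each a union of $402m$ edge-disjoint spanning trees, whose union $R$ has degree at most $d(v)/10$ at each vertex $v$. Orient $R_U$ away from $U$ and $R_{U'}$ away from $U'$, and give $H-E(R)$ a balanced orientation. In $H-E(R)$, the in- and out-degree of $v$ are at least $2d(v)/5$. By Proposition~\ref{prop:mod}, we can orient $R_0$ so that all out-degrees in $H$ are divisible by $m$. Put $n(v)=d^+(v)/m\ge2d(v)/(5m)$.

Set aside $m$ trees of $R_U$. At each $v\in U$, call $m$ of its edges in these trees \emph{spare}. Make all degrees in the rest of $R_U$ even by deleting part of one tree, and split off all vertices of $U$. This gives a $400m$-edge-connected multigraph on $U'$. Its edges are \emph{cherries}, that is, pairs of edges with a common tail, and at most $d(v)/20$ cherries have tail $v$. Allot $100m$ of its edge-disjoint spanning trees to each $i\in\{1,2\}$. By Proposition~\ref{prop:trees}(1), their union contains $3q_i$ edge-disjoint spanning trees using at most
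\[
\left\lceil\frac{3q_i\,d(v)}{2000m}\right\rceil\le\frac{q_i\,n(v)}{100}
\]
cherries with tail $v$. We call the cherries in these trees \emph{$i$-cherries}. Do the same with $U$ and $U'$ exchanged.

Every $i$-cherry will give one edge to $E_i$ and the other to $E_0$; we decide which at the end. Put the spare edges in $E_0$. Apply de Werra's theorem with $2m$ colours to the bipartite multigraph formed by the tails and heads of $H-E(R)$. Put $m_1$ colour classes in $E_1$ and $m_2$ others in $E_2$. For $i=1,2$, every in-degree in $E_i$ is now at least $2m_iL$, while the out-degree of $v$ committed to $E_i$ is at most $m_i(n(v)/2+1)+q_in(v)/100\le m_in(v)$. Since $q_1+q_2\le8m_0$, the out-degree committed to $E_0$ is at most $m+8m_0n(v)/100\le m_0n(v)$. We can thus distribute the remaining edges so that (1) holds.

For $i=1,2$, exchange fewer than $q_i$ edges of $E_i$ lying inside $U$ with spare edges having the same tails, so that the number of edges of $E_i$ inside $U$ becomes divisible by $q_i$. Do the same in $U'$. This preserves (1), and there are enough spare edges. The number of edges of $E_i$ with head in $U'$ equals the number with tail in $U$, minus the number inside $U$, plus the number inside $U'$. It is therefore divisible by $q_i$.

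Choosing one edge from each $i$-cherry with tail in $U$ amounts to orienting a $3q_i$-edge-connected multigraph on $U'$. By Proposition~\ref{prop:mod}, whose sum condition we have just checked, some choice makes all in-degrees in $E_i$ on $U'$ divisible by $q_i$. The same applies to $U$.
\end{proof}

We next prove the rounding lemma. It combines the dimension count of Beck and Fiala~\cite{BF} with a quadratic correction term and a barrier function, devices that we take from work on discrepancy such as~\cite{BDG,BLV}. The \emph{excess} of a vertex in a digraph is its out-degree minus its in-degree. A \emph{test} is a non-empty set of darts, and it \emph{meets} the vertices at which these darts lie.

\begin{lemma}\label{lem:round}
Let $D$ be a loopless digraph, possibly with parallel arcs, in which all excesses are divisible by $k$. Consider a family of tests in which each test meets at most $\sigma$ vertices and each vertex is met by at most $M$ tests, where $M\ge1$. Put $\Lambda=\sigma+\log(3M)$. Then the arcs can be partitioned into $k$ classes such that each class has exactly $1/k$ of the excess at every vertex and contains $O(|F|/k+\Lambda)$ darts of every test $F$.
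\end{lemma}

\begin{proof}
Let $k\ge2$ and $p=\lfloor k/2\rfloor/k$.

\begin{claim}\label{cl:halve}
Some set of arcs has exactly $p$ times the excess at every vertex, and contains a number of darts of each test $F$ that differs from $p|F|$ by at most $11\sqrt{\Lambda|F|}+30\Lambda$.
\end{claim}

Given the claim, we recurse on this set and on its complement, with $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ in place of $k$. A step with ratio $p'\in[1/3,2/3]$ replaces a test $F$ by a test $F'$ with $\sqrt{|F'|}\le\sqrt{p'|F|}+10\sqrt\Lambda$. Summing a geometric series, we find that each final class has at most $(\sqrt{|F|/k}+55\sqrt\Lambda)^2$ darts of $F$, as required.

To prove the claim, we maintain a flow $x\in[0,1]^{E(D)}$ with the required excesses, starting from the constant $p$. An arc $e$ is \emph{floating} if $0<x_e<1$, and only floating arcs are ever changed. All vertices are initially \emph{live}, and we kill them one at a time. For a dart $\alpha$ of an arc $e$ at a vertex $v$, let $\xi_\alpha=x_e$ while $v$ is live. When $v$ is killed, $\xi_\alpha$ keeps its value from then on. For a test $F$ and a sign $\varepsilon=\pm1$, put $\lambda_F=\min\{1/20,\sqrt{\Lambda/|F|}\}$ and
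\[
Z_{F,\varepsilon}=\sum_{\alpha\in F}\Bigl(\varepsilon\lambda_F(\xi_\alpha-p)-10\lambda_F^2(\xi_\alpha-p)^2\Bigr),
\qquad
\Phi_v=\sum_{F\text{ meets }v}\ \sum_{\varepsilon}\exp Z_{F,\varepsilon}.
\]
We keep $\Phi_v<3M$ for all live $v$, as is true initially. In each round, subject to all these constraints, we move $x$ to a minimizer of
\[
\Psi(x)=-\sum_{v\text{ live}}\log(3M-\Phi_v)-\|x\|_2^2 .
\]
A minimizer exists because $\Psi\to\infty$ when some $\Phi_v$ approaches $3M$. We show that some live vertex is then incident with at most $10$ floating arcs, and we kill that vertex.

Suppose not. Let $f(v)$ be the number of floating arcs at $v$, and let $N=\sum_{v\text{ live}}f(v)$, so that fewer than $N/10$ vertices are live. The excesses of $x$ are integers, so $f(v)\neq1$ for all $v$. Hence the circulations supported on floating arcs form a space of dimension at least
\[
\sum_{v:\,f(v)>0}\bigl(f(v)/2-1\bigr)>N/2-N/10 .
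\]
Restrict to the circulations $y$ with $\nabla\Phi_v\cdot y=0$ for all live $v$. This leaves dimension more than $3N/10$. Write $y_\alpha$ for the value of $y$ on the arc of $\alpha$. The second derivative of $\Psi$ along $y$ is $B_1(y)-20B_2(y)-2\|y\|_2^2$, where
\[
B_1(y)=\sum_{F,\varepsilon}\mu_{F,\varepsilon}\Bigl(\sum_{\alpha}\frac{\partial Z_{F,\varepsilon}}{\partial\xi_\alpha}\,y_\alpha\Bigr)^2,
\qquad
B_2(y)=\sum_{F,\varepsilon}\mu_{F,\varepsilon}\lambda_F^2\sum_{\alpha}y_\alpha^2 .
\]
Here $\mu_{F,\varepsilon}\ge0$, and the inner sums run over the floating darts of $F$ at live vertices.

Regard $B_1$ and $B_2$ as quadratic forms on $\mathbb R^N$. Since $|\partial Z_{F,\varepsilon}/\partial\xi_\alpha|\le2\lambda_F$, each diagonal entry of $B_1$ is at most four times that of the diagonal form $B_2$. Discard the coordinates absent from $B_2$, which are also absent from $B_1$, and rescale $B_2$ to the identity. Then $B_1$ is positive semidefinite with trace at most $4N$, so at most $N/5$ of its eigenvalues exceed $20$. Thus at most $N/5$ further linear conditions ensure $B_1(y)\le20B_2(y)$. Some $y\ne0$ satisfies all our conditions. The second derivative along $y$ is negative, and small moves along $y$ and $-y$ are both allowed. This contradicts minimality.

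When all vertices are dead, round $x$ to an integral flow with the same excesses, changing only floating arcs. For every test $F$ we have $Z_{F,\varepsilon}<\log(3M)$, because this held when the last vertex met by $F$ was killed. Hence
\[
\Bigl|\sum_{\alpha\in F}(\xi_\alpha-p)\Bigr|\le10\lambda_F|F|+\frac{\log(3M)}{\lambda_F}\le11\sqrt{\Lambda|F|}+20\Lambda .
\]
The final flow differs from $\xi$ on at most $10$ darts at each vertex, so on at most $10\sigma$ darts of $F$. This proves Claim~\ref{cl:halve}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
If $H$ has one vertex, detach it into two vertices joined by all the edges; this only costs a factor of two in $C_1$. Apply Lemma~\ref{lem:groups}. Every integer that is at least $L$ is a sum of integers in $[L,2L]$. We can therefore detach $H$ into a bipartite multigraph with vertices of the following kinds, where $n\in[L,2L]$ depends on the vertex.
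\begin{itemize}
\item An \emph{$A$-vertex} is the tail of $m_in$ edges of $E_i$, for each $i=0,1,2$.
\item A \emph{$B_0$-vertex} is the head of one edge of $E_0$.
\item A \emph{$B_1$-vertex} is the head of $m_1n$ edges of $E_1$.
\item A \emph{$B_2$-vertex} is the head of $m_2n+2r$ edges of $E_2$, where $0\le2r<m_2$.
\end{itemize}
All degrees are at most $3mL$. Darts at $A$-vertices will be coloured by darts at $T_A$.

Put $k_0=m_0$, $k_1=m_1$ and $k_2=m_2/2$. We form a digraph $D_i$ on $E_i$ whose excesses are divisible by $k_i$. For $D_0$ and $D_1$ we keep the orientation, and in $D_0$ we identify all $B_0$-vertices. For $D_2$ we give $E_2$ an Eulerian orientation. We then divide each vertex into a source with $k_2n$ arcs, a sink with $k_2n$ arcs and, for a $B_2$-vertex, a third vertex with $r$ arcs in each direction.

Let $S$ be a set of at most $3L$ vertices of the detachment that have a common neighbour and are not $B_0$-vertices. Let $X$ be a set of at most $m$ labels occurring on darts at $S$. The darts of $E_i$ at $S$ with a label in $X$, if there are any, form a test in $D_i$. It has size at most $3mL$ and meets at most $9L$ vertices. Each vertex is met by at most
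\[
3mL\,(3mL+1)^{3L}\,(9mL^2+1)^m=L^{O(L)}
\]
tests. Lemma~\ref{lem:round} partitions $D_i$ into $k_i$ classes, each containing $O((m/k_i+\log L)L)$ darts of each test.

For $i=0,1$, colour the classes of $D_i$ with the $m_i$ edges of group $i$. Match the classes of $D_2$ with the $k_2$ vertices of degree two in $T_B$. If such a vertex is incident with $j$ and $j'$, give colour $j$ to the arcs of its class that leave $A$-vertices, and colour $j'$ to the other arcs of the class.

Now an $A$-vertex has $n$ edges of every colour, and a $B_1$-vertex has $n$ edges of every colour in group $1$. A $B_2$-vertex has equally many edges of colours $j$ and $j'$, and this number lies between $n$ and $n+r\le3L$. So the colouring is $T$-equitable with $L\le n(x)\le3L$ at all nodes. By the bound on the tests, it is $(L,w)$-spread with $w_j=C'(m/k_i+\log L)$ for $j$ in group $i$, where $C'$ is an absolute constant. Finally $\sum_jw_j\le C'(4m+m\log L)$.
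\end{proof}

\section{Assembling proper pieces}\label{sec:assembling}

We need two probabilistic tools. For the first, see~\cite{MR}.

\begin{proposition}[Local Lemma]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\ge1$ of the others. If $4pd<1$, then with positive probability none of them occurs.
\end{proposition}

\begin{proposition}\label{prop:matching}
Delete a subgraph of maximum degree at most $b$ from $K_{n,n}$, where $n>2b+r$. The remaining graph has a perfect matching, and a uniformly random one contains any $i\le r$ given edges with probability at most $(n-2b-r)^{-i}$.
\end{proposition}

\begin{proof}
Existence follows from Hall's theorem. In a perfect matching containing $e_1,\dots,e_i$, the edge $e_i$ can exchange ends with at least $n-i-2b$ edges outside $\{e_1,\dots,e_i\}$. Each resulting matching contains $e_1,\dots,e_{i-1}$ and determines the original one. So the conditional probability of $e_i$ given $e_1,\dots,e_{i-1}$ is at most $1/(n-2b-r)$.
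\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assemble}]
Every tree with $e\ge2$ edges is the union of two subtrees that share exactly one vertex and have at most $2e/3$ edges each. Splitting repeatedly, we obtain partitions $\QQ_0,\dots,\QQ_h$ of $E(T)$ into subtrees, where $h=\lceil\log_{3/2}m\rceil$. Here $\QQ_0$ consists of single edges, $\QQ_h=\{T\}$, and each member of $\QQ_{k+1}$ is a member of $\QQ_k$ or a union of two members. Put
\begin{gather*}
g=\log L,\qquad \eta=1/g,\qquad \theta=e^{15},\qquad r_1=\lceil50g\rceil,\qquad r_2=\lceil100g^2\rceil,\\
c=9\theta+r_1,\qquad b=m+9\theta W+hmr_1 .
\end{gather*}
If $C_2$ is large, then $L\ge10m$, $\eta\le1/10$ and $h\le3g$, so $\theta_k:=(1+\eta)^{5k}\le\theta$ for $k\le h$. As $c=O(g)$ and $b=O(W+mg^2)$, we also have
\begin{equation}\label{eq:param}
2b+r_2\le\eta L/2,\qquad 3r_2c\,m\le L,\qquad 3r_2c\le\eta L .
\end{equation}

At stage $k$, for each $Q\in\QQ_k$, the edges with colours in $Q$ are partitioned into proper $Q$-pieces that respect the colouring. If $x=(v,t)$ is a node with $t\in V(Q)$, then exactly $n(x)$ of these pieces map $t$ to $v$. We say that they are \emph{at} $x$.

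Let $x=(v,t)$ be a node and let $j\in E(T)$. The path that starts at $t$ and ends with $j$ runs through members $Q_1,\dots,Q_a$ of $\QQ_k$, in this order. We call $j$ \emph{near} $t$ if $a=1$, and \emph{far} otherwise. Choose a uniformly random $Q_1$-piece at $x$, follow it to the node where the path enters $Q_2$, choose a uniformly random $Q_2$-piece there, and so on. Let $p_k(x,j,u)$ be the probability that the union of these pieces sees $u$ at $j$ from $t$, and put $p_k(x,j,X)=\sum_{u\in X}p_k(x,j,u)$. We maintain the following for all nodes $x=(v,t)$, labels $u$, and sets $X$ of at most $m$ labels:
\begin{enumerate}
\item[(I1)] $p_k(x,j,X)\le\theta_k\min\{|X|,w_j\}/L$ if $j$ is far from $t$;
\item[(I2)] $n(x)p_k(x,j,u)\le c$ if $j$ is near $t$;
\item[(I3)] $\sum_{j\text{ near }t}n(x)p_k(x,j,X)\le m+9\theta\sum_{j\text{ near }t}w_j+kmr_1$.
\end{enumerate}
It suffices to check (I1) when $a=2$, since for larger $a$ we can condition on the node where the path enters $Q_{a-1}$. At stage $0$, all three statements follow from the definition of a spread colouring and the fact that darts at a vertex have distinct labels.

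Suppose that stage $k<h$ has been reached. Let $Q,Q'\in\QQ_k$ have their union in $\QQ_{k+1}$, let $s$ be their common vertex, and let $y=(v,s)$ be a node. By (I3) and the gluing rule, each $Q$-piece at $y$ has a proper union with all but at most $b$ of the $Q'$-pieces at $y$, and conversely. Choose a uniformly random perfect matching of pairs with proper union. We do this independently for all $Q,Q'$ and $y$, and glue the matched pieces.

\begin{claim}\label{cl:tail}
For all $Q,Q',y$ as above, give each pair $(\pi,\pi')$ of a $Q$-piece and a $Q'$-piece at $y$ a weight $\omega(\pi,\pi')\in[0,A]$. Let $Y$ be the total weight of the matched pairs, and let $\mu=\sum\omega(\pi,\pi')/n(y)$, summed over all pairs. Then each of the inequalities
\[
Y\le3\mu+r_1A,\qquad Y\le(1+\eta)^2\mu+r_2A
\]
fails with probability at most $L^{-50}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tail}]
We use the moment argument of~\cite{SSS}. For $r\le r_2$, sum the product of the weights over all ordered $r$-tuples of distinct matched pairs. By Proposition~\ref{prop:matching} and~\eqref{eq:param}, this sum has expectation at most $((1+\eta)\mu)^r$. If $Y>rA$, then the sum is at least $(Y-rA)^r$. Hence $Y>\gamma(1+\eta)\mu+rA$ has probability at most $\gamma^{-r}$. Take $(\gamma,r)=(e,r_1)$ and $(\gamma,r)=(1+\eta,r_2)$.
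\end{proof}

Fix a node $x=(v,t)$ and a label $u$. Let $J$ be the set of edges that are far from $t$ at stage $k$ and near $t$ at stage $k+1$. Let $J'$ be either $J$ or a one-element subset of $J$. Give a pair weight $1$ if one of its pieces is at $x$ and their union sees $u$ from $t$ at an edge of $J'$, and weight $0$ otherwise. Since the second piece is proper, there is at most one such edge. So Claim~\ref{cl:tail} shows that
\begin{equation}\label{eq:near}
\sum_{j\in J'}n(x)p_{k+1}(x,j,u)\le3\sum_{j\in J'}n(x)p_k(x,j,u)+r_1
\end{equation}
fails with probability at most $L^{-50}$. Edges that were already near $t$ keep their values. By (I1) and $n(x)\le3L$, the inequalities~\eqref{eq:near} therefore imply (I2) and (I3) for $x$ at stage $k+1$.

\begin{claim}\label{cl:far}
Suppose that the path from $t$ to $j$ runs through exactly two members $R_1,R_2$ of $\QQ_{k+1}$. The probability that \emph{(I2)} holds for $x$ at stage $k+1$ while
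\begin{equation}\label{eq:far}
p_{k+1}(x,j,u)\le(1+\eta)^4p_k(x,j,u)+3r_2c/L^2
\end{equation}
fails is at most $2L^{-50}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:far}]
Let $t'$ be the common vertex of $R_1$ and $R_2$. For a node $y=(v',t')$, let $\nu(y)$ be the number of new $R_1$-pieces at $x$ that reach $y$ along a real path. Put
\[
p'=\frac1{n(x)}\sum_y\nu(y)\,p_k(y,j,u).
\]
If the path from $t$ to $t'$ lies in one member of $\QQ_k$, then $p'=p_k(x,j,u)$. Otherwise $p'$ is a sum as in Claim~\ref{cl:tail} over the matchings for $R_1$, with $\mu=p_k(x,j,u)$. We may take $A=c/L^2$, because $p_k(y,j,u)\le c/L$ by (I1) and (I2). In both cases,
\[
p'\le(1+\eta)^2p_k(x,j,u)+r_2c/L^2
\]
except with probability $L^{-50}$.

Now condition on the matchings for $R_1$. A piece counted by $\nu(y)$ sees the label of $v'$ at the last edge of the path from $t$ to $t'$. So we may assume that $\nu(y)\le c$ for all $y$, as otherwise (I2) fails. We have
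\[
p_{k+1}(x,j,u)=\frac1{n(x)}\sum_y\nu(y)\,p_{k+1}(y,j,u).
\]
This equals $p'$ if $j$ was near $t'$ at stage $k$. Otherwise it is a sum as in Claim~\ref{cl:tail} over the matchings for $R_2$. Its non-zero weights have the form $\nu(y)/(n(x)n(y))\le c/L^2$, and $\mu=p'$. A second application of Claim~\ref{cl:tail} gives~\eqref{eq:far}.
\end{proof}

By~\eqref{eq:param} and $w_j\ge g$, we have $3r_2c|X|/L^2\le\eta\min\{|X|,w_j\}/L$ when $|X|\le m$. Summing~\eqref{eq:far} over $u\in X$ thus gives (I1) at stage $k+1$.

It remains to satisfy~\eqref{eq:near} and~\eqref{eq:far} everywhere. Let $\mathcal B_x$ be the event that one of them fails at $x$. Call two nodes adjacent if some piece of stage $k$ is at both. The pieces at a node involve at most $6m^2L\le L^3$ nodes and at most $L^3$ darts. The event $\mathcal B_x$ is determined by the matchings at nodes within distance $3$ of $x$, and only the at most $2L^{12}$ labels of darts in pieces at these nodes can violate an inequality. By the estimates above, $\mathcal B_x$ has probability at most $L^{14}\cdot L^{-50}$. It is mutually independent of the events at nodes at distance more than $6$, that is, of all but $2L^{18}$ events. The Local Lemma now yields stage $k+1$. Stage $h$ is a proper decomposition.
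\end{proof}

\section{Reducing the connectivity}\label{sec:connectivity}

Removing highly connected parts and pairing their boundary edges is a technique from~\cite{KTpaths}, and spanning structures of bounded degree made of short paths were used in~\cite{BHLT}. Here we fix all residues modulo $m$ in advance, by a single application of Proposition~\ref{prop:mod}. This is possible because expanding a virtual edge will cost exactly $m-1$ edges, whichever edge of $T$ it represents.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be large, and let $G$ satisfy the hypotheses, with minimum degree $\delta$. By Theorem~\ref{thm:core} we may assume that $\ell\le m/12$. Put $k=12\ell+1$.

\begin{claim}\label{cl:control}
There is a family of edge-disjoint paths of length one or two in $G$, called \emph{control paths}, with the following properties.
\begin{enumerate}
\item[(1)] Each vertex is an end of at most $6k+2$ control paths.
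\item[(2)] Regarded as edges between their ends, the control paths contain $k$ edge-disjoint spanning trees on $V(G)$.
\item[(3)] Deleting their edges leaves a graph $G'$ whose degrees are even and at least $\delta/2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:control}]
By Proposition~\ref{prop:trees}(2), there are $2k+1$ edge-disjoint spanning trees that use at most half of the edges at every vertex. Root them, and group $2k$ of them in pairs. Each pair contains a connected spanning subgraph with even degrees. On an Euler tour of this subgraph, mark for each edge the adjacent visit to its child end, and also mark one visit to every vertex. Each vertex has between one and three marked visits, and no two consecutive visits are unmarked. Cutting the tour at the marked visits gives paths of length at most two that connect $V(G)$, with at most six ends at each vertex.

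The last tree contains a forest whose deletion makes all remaining degrees even. At each vertex of this forest, pair up the edges to its children, leaving at most one unpaired. This divides the forest into further control paths, with at most two ends at each vertex.
\end{proof}

Put $K=40C_3m$ and $H_1=G'$. Given a non-empty $H_i$, let $P_i\subseteq V(H_i)$ be a minimal non-empty set with fewer than $2K$ boundary edges; the whole vertex set has none. If $P_i$ is divided into two non-empty sets, then both have at least $2K$ boundary edges, so more than $K$ edges join them. Hence $H_i[P_i]$ is $K$-edge-connected.

As all degrees are even, $P_i$ has an even number $2b_i$ of boundary edges. Pair them arbitrarily, delete $P_i$, and replace each pair by a virtual edge made of its two darts outside $P_i$, which keep their labels. The resulting labelled multigraph is $H_{i+1}$, and its vertices have the same degrees as in $G'$. The process partitions $V(G)$ into \emph{parts} $P_1,\dots,P_N$. With $e_i=|E(H_i[P_i])|$, we have
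\begin{equation}\label{eq:count}
|E(G')|=\sum_i(e_i+b_i).
\end{equation}
By Proposition~\ref{prop:trees}(2), we can reserve $C_3m$ edge-disjoint spanning trees in each $H_i[P_i]$ so that the unreserved edges of all the $H_i[P_i]$ form a multigraph $H^\circ$ with minimum degree at least $\delta/4$.

Suppressing the vertices of degree two in $T$ leaves at most $2\ell-3$ edges. So $T$ has a path $t_0t_1\dots t_q$ whose inner vertices have degree two, where $s=m/(4\ell)$ and $q=\lceil s\rceil+2\le m/(2\ell)$. Orient each control path $e$ arbitrarily, and let $|e|$ be its length. Given an integer $0\le x_e\le\lceil s\rceil$, we regard $e$ as the image of $t_{x_e}\dots t_{x_e+|e|}$.

We shall extend each control path to a $T$-piece using edges of $H^\circ$. Let $m'$ be the size of the component of $T-t_0t_1$ containing $t_0$. The extension of $e$ uses $m'+x_e$ edges in the part containing its tail, and $m-m'-|e|-x_e$ edges in the part containing its head. Let $h_i(x)$ be the total number of edges used in this way in $P_i$.

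\begin{claim}\label{cl:residue}
The integers $x_e$ can be chosen so that $h_i(x)\equiv e_i+b_i\pmod m$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:residue}]
Let $\Gamma$ be the digraph on the parts whose arcs are the control paths with ends in different parts. It has $k$ edge-disjoint spanning trees; let $F$ be one of them. The other control paths get $x_e=0$. For a function $x$ on the arcs, let $\partial x$ denote outflow minus inflow, so that $h_i(x)=h_i(0)+\partial x(P_i)$. Since $m$ divides $|E(G)|$, we have
\[
\sum_ih_i(0)=\sum_e(m-|e|)\equiv|E(G')|\pmod m .
\]
By~\eqref{eq:count}, there is an integral function $x^0$ supported on $F$ with $\partial x^0(P_i)\equiv e_i+b_i-h_i(0)\pmod m$ for all $i$.

Put $a=\lfloor x^0/s\rfloor$. Reversing a set of arcs with indicator function $z$ lowers the out-degrees by $\partial z$. As $\Gamma-E(F)$ is $12\ell$-edge-connected, Proposition~\ref{prop:mod} gives a $\{0,1\}$-valued function $z$, vanishing on $F$, with $\partial z\equiv\partial a\pmod{4\ell}$. The real function $x'=x^0-sa+sz$ takes values in $[0,s]$, and all values of $\partial x'-\partial x^0$ are multiples of $4\ell s=m$. In particular $\partial x'$ is integral. By the integrality of flows, there is an integral $x$ with values in $[0,\lceil s\rceil]$ and $\partial x=\partial x'$.
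\end{proof}

\begin{claim}\label{cl:host}
The control paths can be extended to edge-disjoint proper $T$-pieces, using at most half of the degree of every vertex in $H^\circ$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:host}]
We make two passes. In the first, we root $T$ at $t_q$ and go through the edges on the path $t_q\dots t_0$ and beyond $t_0$, treating parents before children. At the step for an edge $tt'$ with parent $t$, we extend all pieces that contain $t$ but not $t'$. The second pass is symmetric, with root $t_0$. There are at most $2m$ steps.

Say that a piece \emph{waits} at $t$ if $t$ was added to it in the current pass, or if $t$ is the end of its control path on the side being extended. The pieces extended along $tt'$ are those waiting at $t$. Let $d(v)$ be the degree of $v$ in the unused part of $H^\circ$. We maintain a number $\rho$ such that, for each $t$ reached in the current pass and each $v$, at most $\rho d(v)$ pieces wait at $t$ and map it to $v$. Assume for now that $d(v)\ge\delta/8$ for all $v$ and that $\rho\le\varepsilon/m$, where $\varepsilon$ is a small absolute constant.

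To perform a step, take a balanced orientation of the unused edges. Each piece to be extended at $v$ spreads one unit of mass evenly over the out-edges of $v$ allowed by the gluing rule. There are at least $d(v)/2-m-1$ of these. So every edge receives mass at most $2\rho(1+O(m/\delta))\le1$, and the edges entering a vertex $v'$ receive at most $(1+O(m/\delta))\rho d(v')$ in total. This is a flow from pieces through edges to heads. By integrality, we can assign distinct allowed edges to the pieces so that at most $(1+O(m/\delta))\rho d(v')+1$ pieces arrive at each $v'$.

The step multiplies each degree by at least $1-O(\rho+1/\delta)$. Therefore the bound on waiting pieces remains true if we replace $\rho$ by
\[
\bigl(1+O(\rho+m/\delta)\bigr)\rho+O(1/\delta),
\]
and add a further $O(\ell/\delta)$ whenever a pass reaches one of $t_0,\dots,t_q$. This last term accounts for the control paths ending there, by Claim~\ref{cl:control}(1).

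Since $q\ell=O(m)$, all additive terms together amount to $O(m/\delta)$. If $\varepsilon$ is small and $C$ is large, then over $2m$ steps the multiplicative factors have product at most $2$, and each degree drops by at most half. Hence $\rho=O(m/\delta)=O(1/(Cm))$ throughout. For large $C$, both assumptions thus hold at every step by induction.
\end{proof}

We finish by treating the parts in the order $i=N,\dots,1$. When $P_i$ is reached, we have edge-disjoint proper $T$-pieces that cover exactly the control paths, all edges of $H_{i+1}$, and the $h_j(x)$ edges of $H_j[P_j]$ used in Claim~\ref{cl:host} for each $j\le i$. This holds for $i=N$, as $H_{N+1}$ is empty.

Consider in turn the $b_i$ virtual edges created when $P_i$ was deleted. Let one of them arise from the boundary edges $uz$ and $u'z'$, where $z,z'\in P_i$. It is the image of an edge $tt'$ in some piece $\pi$, with the dart at $t$ mapped to the dart of $uz$ at $u$. Replace $\pi$ by two pieces. The first agrees with $\pi$ on the component of $T-tt'$ containing $t$, and maps $tt'$ to $uz$. The second agrees with $\pi$ on the other component, and maps $t't$ to $u'z'$. Both are proper, because the darts at $u$ and $u'$ have kept their labels.

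Extend both greedily to proper $T$-pieces, using unused edges of $H^\circ$ in $P_i$. Together they need exactly $m-1$ edges. Fewer than $Km$ edges of $P_i$ are used in this way, so every vertex of $P_i$ keeps at least $\delta/8-2Km\ge\delta/16>m$ unused darts in $H^\circ$, and the gluing rule always allows the next edge.

The uncovered edges of $H_i[P_i]$ include the reserved trees. They thus form a $C_3m$-edge-connected labelled multigraph, with minimum degree at least $\delta/16\ge C_3m^2\log^3m$. By Claim~\ref{cl:residue}, its size is
\[
e_i-h_i(x)-(m-1)b_i\equiv0\pmod m .
\]
Theorem~\ref{thm:core} gives it a proper decomposition, and now all edges of $H_i$ are covered.

After $P_1$ has been treated, no virtual edge remains and the pieces partition $E(G)$. Being proper, they are copies of $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} N. Bansal, D. Dadush, and S. Garg. An algorithm for Koml\'os conjecture matching Banaszczyk's bound. \textit{SIAM Journal on Computing}, 48:534--553, 2019.

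\bibitem{BLV} N. Bansal, A. Laddha, and S. Vempala. A unified approach to discrepancy minimization. In \textit{Proceedings of APPROX/RANDOM}, 2022.

\bibitem{BT} J. Bar\'at and C. Thomassen. Claw-decompositions and Tutte-orientations. \textit{Journal of Graph Theory}, 52:135--146, 2006.

\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \textit{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{BHLMT} J. Bensmail, A. Harutyunyan, T.-N. Le, M. Merker, and S. Thomass\'e. A proof of the Bar\'at--Thomassen conjecture. \textit{Journal of Combinatorial Theory, Series B}, 124:39--55, 2017.

\bibitem{BHLT} J. Bensmail, A. Harutyunyan, T.-N. Le, and S. Thomass\'e. Edge-partitioning a graph into paths: beyond the Bar\'at--Thomassen conjecture. \textit{Combinatorica}, 39:239--263, 2019.

\bibitem{Has} M. Hasanvand. Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$. arXiv:2205.10871.

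\bibitem{KTforests} T. Klimo\v{s}ov\'a and S. Thomass\'e. Edge-decomposing graphs into coprime forests. arXiv:1803.03704.

\bibitem{KTpaths} T. Klimo\v{s}ov\'a and S. Thomass\'e. Edge-partitioning 3-edge-connected graphs into paths. arXiv:1907.11600.

\bibitem{LTWZ} L.M. Lov\'asz, C. Thomassen, Y. Wu, and C.-Q. Zhang. Nowhere-zero 3-flows and modulo $k$-orientations. \textit{Journal of Combinatorial Theory, Series B}, 103:587--598, 2013.

\bibitem{Mer} M. Merker. Decomposing highly edge-connected graphs into homomorphic copies of a fixed tree. \textit{Journal of Combinatorial Theory, Series B}, 122:91--108, 2017.

\bibitem{MR} M. Molloy and B. Reed. \textit{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{SSS} J.P. Schmidt, A. Siegel, and A. Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \textit{SIAM Journal on Discrete Mathematics}, 8:223--250, 1995.

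\bibitem{Sch} A. Schrijver. \textit{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Tho12} C. Thomassen. The weak 3-flow conjecture and the weak circular flow conjecture. \textit{Journal of Combinatorial Theory, Series B}, 102:521--529, 2012.

\bibitem{Tho13} C. Thomassen. Decomposing a graph into bistars. \textit{Journal of Combinatorial Theory, Series B}, 103:504--508, 2013.

\end{thebibliography}
\end{document}
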